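\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oX}{\overline X}
\newcommand{\oY}{\overline Y}
\newcommand{\sS}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Weak error expansion to all orders for the symmetrized Euler scheme and
its variants: CIR-like processes and the Heston model at every Feller index}
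\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetrized, absorbed and full truncation Euler schemes for a
diffusion with coefficient $\sigma\sqrt x$ and a smooth drift $b$, coupled with
a Heston log-price. For every Feller index $\nu=2b(0)/\sigma^2>0$, we prove that
the weak error has an asymptotic expansion to all orders in the time step $h$.
The payoff need only be bounded and measurable in the price. The expansion is
not the classical one of Talay and Tubaro: its terms are
$h^{j+k\nu}(\log h)^l$, and both fractional powers and logarithms do occur.
As a consequence, explicit linear combinations of these schemes converge at any
prescribed order, however small $\nu$ is. For the log-price this convergence
holds in total variation. For the coefficient $\sigma x^\alpha$ with
$1/2<\alpha<1$, the expansion contains integer powers only.
\end{abstract}

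\section{Introduction}

Let $(X_t,Y_t)$ be the solution in $[0,\infty)\times\R$ of
\begin{equation}\label{model}
X_t=x_0+\int_0^t b(X_s)ds+\sigma\int_0^tX_s^\alpha dW_s,\qquad
Y_t=y_0+\int_0^t\mu(X_s)ds+\int_0^t\sqrt{X_s}\,dB_s.
\end{equation}
Here $B=\rho W+\bar\rho W^\perp$, $\bar\rho=\sqrt{1-\rho^2}$, and $W,W^\perp$
are independent Brownian motions. The following hypotheses are in force
throughout.
\begin{description}
\item[(H0)] {\it $\alpha\in[1/2,1)$, $\sigma>0$, $|\rho|<1$ and $x_0>0$.}
\item[(H1)] {\it The functions $b$ and $\mu$ are $C^\infty$ on $[0,\infty)$,
their derivatives of order at least one are bounded, and $a:=b(0)>0$.}
\end{description}
By the Yamada--Watanabe theorem, \eqref{model} has a unique strong solution.
When $\alpha=1/2$, the process $X$ can reach the origin if and only if the
Feller index
\[
\nu=2a/\sigma^2
\]
is less than one. For $\alpha=1/2$ and $b$ affine, $X$ is the
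Cox--Ingersoll--Ross (CIR) process \cite{CIR}. If also $\mu(x)=r-x/2$, then $Y$
is the log-price of the Heston model \cite{Heston}. Values $\nu<1$ are common in
this application.

The Euler scheme for $X$ takes negative values and must be modified. The usual
remedies are symmetrization, absorption and full truncation \cite{LKD}. For
smooth coefficients, the bias of the Euler scheme is described by the theorem of
Talay and Tubaro \cite{TT}: it has an expansion in integer powers of the step
$h$. Bally and Talay \cite{BT} extended the expansion to measurable payoffs
under a nondegeneracy condition. Such an expansion is what justifies
Richardson--Romberg extrapolation, which turns the Euler scheme into a method of
high order \cite{TT,Pages}. We ask what replaces these theorems for
\eqref{model}.

Bossy and Diop \cite{BD} proved that the symmetrized scheme for $X$ has weak
order one for smooth test functions, when $\alpha>1/2$, or when $\alpha=1/2$ and
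$\nu>2$. For the Heston model and smooth payoffs, Mickel and Neuenkirch
\cite{MN} proved that the symmetrized and absorbed schemes have order one if
$\nu>1$, and every order below $\nu$ if $\nu\le1$. They point out that neither
full truncation nor the payoffs used in practice are covered by their analysis.
For an implicit Milstein scheme, measurable payoffs were treated in
\cite{Altmayer} under the condition $\nu>9/2$. See also \cite{PC} for recent
work on weak rates for the CIR process.

Expansions and higher orders are known for other schemes, with smooth test
functions. Alfonsi \cite{A05} obtained an expansion in integer powers for a
family of schemes designed for the CIR process, and in \cite{A10} he constructed
schemes of orders two and three for all parameters. Error expansions for Heston
schemes in which $X$ is simulated exactly are given in \cite{MN2}. Alfonsi and
Lombardo \cite{AL1,AL2} reach any order by means of random grids, when
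$\nu\ge1/2$ or when $X$ is simulated exactly. These constructions use the affine
structure. We know of no published expansion for the three Euler schemes, for
any value of $\nu$.

Our main result, Theorem~\ref{th:main}, gives the expansion to all orders. It
holds for the three schemes, for every $\nu>0$, for general drifts, and for
payoffs that are only measurable in $Y_T$. Its terms are of the form
$h^{j+k\nu}(\log h)^l$. By Proposition~\ref{pr:sharp}, the classical expansion
is false for every non-integer $\nu$, even when $X$ never reaches zero.
Extrapolation with the correct exponents nevertheless gives any order
(Corollary~\ref{co:RR}). This contrasts with strong approximation, where for
$\nu<1$ no method based on equidistant values of $W$ has order greater than
$\nu$ \cite{HJ}.

Section~\ref{sec:schemes} defines the schemes and states the results.
Sections~\ref{sec:half} and~\ref{sec:big} contain the proofs for $\alpha=1/2$
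and $\alpha>1/2$. In both cases we first expand the error averaged over the
maturity. The average is removed in Appendix~\ref{app}.

The two cases differ near the origin. For $\alpha>1/2$ the scheme stays away
from it, up to a negligible probability. For $\alpha=1/2$ the scheme visits a
layer of width $h$. After division by $h$, it behaves there like a fixed Markov
chain, which is not close to a diffusion. We solve the Poisson equation of this
chain and obtain the complete behavior of the solution at infinity. This lets us
rewrite the contribution of the layer as a series, starting at $h^\nu$, of
expectations of \emph{smooth} functions of the scheme. The argument can then be
applied to these new expectations, and each round produces a factor $h^\nu$.

The construction is an instance of matched asymptotic expansions \cite{Ilin}, a
method used formally for discretely monitored barriers in \cite{HS}. The
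boundary chain is of the Lamperti type; see \cite{DKW} for the potential theory
of such chains. To solve its Poisson equation we use the splitting technique of
Nummelin \cite{Nummelin}.

\section{Three Euler schemes for \eqref{model}}\label{sec:schemes}

Fix $T>0$ and set $h=T/N$, $t_k=kh$, $\Delta W_k=W_{t_{k+1}}-W_{t_k}$ and
$\Delta B_k=B_{t_{k+1}}-B_{t_k}$. Starting from $(Z_0,\oY_0)=(x_0,y_0)$, define
for all $k\ge0$
\begin{equation}\label{scheme}
\begin{aligned}
\oX_k=\pi_1(Z_k),\qquad
Z_{k+1}&=\pi_0(Z_k)+b(\oX_k)h+\sigma\oX_k^\alpha\Delta W_k,\\
\oY_{k+1}&=\oY_k+\mu(\oX_k)h+\oX_k^{1/2}\Delta B_k,
\end{aligned}
\end{equation}
where
\[
(\pi_0(z),\pi_1(z))=
\begin{cases}
(|z|,|z|)&\text{for the symmetrized scheme,}\\
(z^+,z^+)&\text{for the absorbed scheme,}\\
(z,z^+)&\text{for the full truncation scheme.}
\end{cases}
\]
In the first case $(\oX_k)$ is the scheme of \cite{BD}. We write
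$E_N(f)=\E f(\oX_N,\oY_N)$.

The letters $C,c$ denote positive constants that do not depend on $h$, and $h$
is always assumed small enough. The symbol $O(h^\infty)$ means $O(h^M)$ for
every $M$. The symbol $O(\xi^{-\infty})$ has the same meaning as
$\xi\to+\infty$.

\begin{lemma}\label{le:basic}
The following estimates hold for the indices with $t_k\le3T$, uniformly for
$x_0$ in a bounded set.
\begin{description}
\item[(i)] For $p\ge1$ and any real starting point, $\E|Z_k|^p\le C(1+|Z_0|^p)$.
\item[(ii)] Let $h\le\delta\le1$. Outside an event of probability
$O(\delta^\infty)$, we have $Z_k\ge-\delta^{1/4}$ for all $k$, and
$|\oX_k-\oX_j|\le2\delta^{1/4}$ whenever $|t_k-t_j|\le\delta$.
\item[(iii)] If $\alpha=1/2$, then $\Pp(\min_kZ_k<-h\log^2h)=O(h^\infty)$.
\end{description}
\end{lemma}

\begin{proof}
Since $|\pi_i(z)|\le|z|$, the binomial formula gives
$\E Z_{k+1}^{2p}\le(1+Ch)\E Z_k^{2p}+Ch$ for integer $p$. This proves (i).

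Cover $[0,3T]$ by $O(1/\delta)$ intervals of length $2\delta$ and apply the
Burkholder--Davis--Gundy inequality on each. Outside an event of probability
$O(\delta^\infty)$, all the sums
$\sum_{j\le i<k}(b(\oX_i)h+\sigma\oX_i^\alpha\Delta W_i)$ with
$t_k-t_j\le\delta$ are bounded by $\delta^{1/4}$. A step either starts from
$\pi_0(Z_k)\ge0$, or increases $Z_k<0$ by $ah$. Hence $Z_k\ge-\delta^{1/4}$.
If $Z$ is nonnegative from $j$ to $k$, then $\oX_k-\oX_j$ is one of these sums.
Otherwise, looking at the first and last negative values shows that $\oX_j$ and
$\oX_k$ belong to $[0,2\delta^{1/4}]$. This proves (ii).

For $x\ge0$ and small $h$,
$x+b(x)h+\sigma\sqrt x\,w\ge x/2+\sigma\sqrt x\,w\ge-\sigma^2w^2/2$.
Thus $Z_k\ge-\frac{\sigma^2}2\max_i(\Delta W_i)^2$, and (iii) follows.
\end{proof}

\subsection{Main results}

We consider the following test functions.
\begin{description}
\item[(H2)] {\it $f=f_1+f_2$, where $f_1,f_2$ are Borel functions on
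$[0,\infty)\times\R$. The function $f_1$ is $C^\infty$ in $x$, and
$|\partial_x^mf_1(x,y)|\le C_m(1+x)^p$ for some $p$ and all $m\ge0$. The
function $f_2$ is bounded and vanishes for $x$ outside a compact subset of
$(0,\infty)$.}
\end{description}
This class contains every bounded Borel function of $y$, every polynomial in
$x$, and the call, put and digital payoffs on $x$ with a positive strike.

A \emph{scale} is a set $\cE$ of functions $h^\gamma(\log h)^l$, with
$\gamma\ge0$ and $l\in\N=\{0,1,\dots\}$, that has three properties: it is stable
under lowering $l$; it has finitely many elements with $\gamma\le M$, for each
$M$; and its only element with $\gamma=0$ is $1$. A quantity has an
\emph{expansion in $\cE$}, written $\sim\sum_{e\in\cE}c_e\,e(h)$, if for every
$M$ it differs by $o(h^M)$ from the sum of the terms with $\gamma\le M$.

\subsubsection{Error expansion when $\alpha=1/2$}

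Set $\nu_*=\nu$ for the symmetrized and absorbed schemes, and $\nu_*=1+\nu$ for
the full truncation scheme. Let $\cE_\nu$ be the scale made of the powers $h^j$,
$j\in\N$, and of the functions
\[
h^{j+k\nu_*}(\log h)^l,\qquad j\ge0,\quad k\ge1,\quad
0\le l\le\begin{cases}j&\text{if }\nu\notin\N,\\2j+k&\text{if }\nu\in\N,\end{cases}
\]
with $j,k,l$ integers.

\begin{theorem}\label{th:main}
Let $\alpha=1/2$ and let $\nu>0$ be arbitrary. Assume {\rm(H0)}, {\rm(H1)} and
{\rm(H2)}. For each of the three schemes there are constants $c_e(f)$ such that
\[
\E f(\oX_N,\oY_N)-\E f(X_T,Y_T)\ \sim\sum_{e\in\cE_\nu,\ e\ne1}c_e(f)\,e(h)
\qquad\text{as }h=T/N\to0.
\]
The term $h^{\nu_*}\log h$ is absent, also when $\nu$ is an integer.
\end{theorem}

For example, if $\nu=0.36$, the terms for the symmetrized scheme are
\[
h^{0.36},\ h^{0.72},\ h,\ h^{1.08},\ h^{1.36}\log h,\ h^{1.36},\ h^{1.44},\dots
\]
and those for full truncation are $h,\ h^{1.36},\ h^2,\ h^{2.36}\log h,\dots$

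The scale depends on the model only through $\nu$, so the terms can be
eliminated without knowing the constants. Given $M>0$, define weights
$w_0,\dots,w_L$ by
\[
\sum_{i=0}^Lw_is^i=\prod\frac{s-2^{-\gamma}}{1-2^{-\gamma}},
\]
with one factor for each element $h^\gamma(\log h)^l$ of $\cE_\nu$ such that
$0<\gamma\le M$.

\begin{corollary}\label{co:RR}
Under the hypotheses of Theorem~\ref{th:main},
$\sum_iw_iE_{2^iN}(f)=\E f(X_T,Y_T)+o(N^{-M})$. Moreover there is a constant $C$
such that, for all $N$ and all bounded Borel functions $f$ of $y$,
\[
\Big|\sum_{i=0}^Lw_iE_{2^iN}(f)-\E f(Y_T)\Big|\le C\|f\|_\infty N^{-M}.
\]
\end{corollary}

\begin{proof}
Let $s$ act by replacing $h$ with $h/2$. Then $(s-2^{-\gamma})^{l+1}$
annihilates $h^\gamma(\log h)^l$, and $\sum w_i=1$. This gives the first claim.
The second follows from the uniform boundedness principle.
\end{proof}

\begin{remark}
A plain Monte Carlo estimate of this combination has root mean square error
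$\varepsilon$ at a cost $O(\varepsilon^{-2-1/M})$, for every $\nu$ and $M$. In
the Heston model, Theorem~\ref{th:main} also applies to calls on $e^{Y_T}$ by
put--call parity, because $\E e^{\oY_N}=\E e^{Y_T}$. All these statements are
asymptotic. We do not estimate how the constants grow with $M$.
\end{remark}

Neither the fractional powers nor the logarithms can be removed from $\cE_\nu$.
They already appear in the mean of a squared Bessel process.

\begin{proposition}\label{pr:sharp}
Let $\alpha=1/2$, $\sigma^2=2$, $b\equiv\nu\notin\N$ and $f(x,y)=x$. Put
$q(t)=t^{-\nu}e^{-x_0/t}$. There is $\lambda>0$, depending only on $\nu$ and on
the scheme, such that the coefficients of $h^{\nu_*}$ and $h^{1+\nu_*}\log h$
are respectively
\begin{align*}
&\lambda\int_0^Tq(t)dt\quad\text{and}\quad-\lambda q(T)
&&\text{for the symmetrized and absorbed schemes,}\\
&\lambda q(T)\quad\text{and}\quad-\lambda q'(T)
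&&\text{for the full truncation scheme.}
\end{align*}
\end{proposition}

In particular, for $\nu<1$, the usual extrapolation $2E_{2N}-E_N$ of the full
truncation scheme has order $1+\nu$ and in general no more.

\subsubsection{Error expansion when $1/2<\alpha<1$}

\begin{theorem}\label{th:big}
Let $1/2<\alpha<1$. Assume {\rm(H0)}, {\rm(H1)} and {\rm(H2)}. For each of the
three schemes, $E_N(f)-\E f(X_T,Y_T)\sim\sum_{j\ge1}c_j(f)h^j$.
\end{theorem}

\section{The case $\alpha=1/2$}\label{sec:half}

\subsection{Preliminary results}

\subsubsection{On time averages}\label{sec:avg}

In this paragraph $\alpha\in[1/2,1)$ is arbitrary. Functions of $(t,x,y)$ or
$(t,z,y)$ are defined for $t\ge0$ and $y\in\R$, and vanish for $t\ge2T$. All
bounds on them are uniform in $(t,y)$.

Let $\sS$ be the space of such functions that are $C^\infty$ on $\{x\ge0\}$,
each derivative being bounded by a polynomial in $x$. Let $\sA\subset\sS$
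consist of the functions that do not depend on $x$. By Borel's lemma, every
power series in $x$ with coefficients in $\sA$ is the Taylor series at $x=0$ of
an element of $\sS$ that vanishes for $x\ge x_0/2$. For $F\in\sS$ we put
$\overline F(t,z,y)=F(t,\pi_1(z),y)$, and we define
\[
\Lambda_h(U)=h\sum_{k\ge0}\E\,U(t_k,Z_k,\oY_k),\qquad
\Lambda_0(F)=\int_0^\infty\E F(t,X_t,Y_t)dt .
\]

\begin{proposition}\label{pr:reduce}
Let $\cE$ be a scale. Suppose that, for every $F\in\sS$,
$\Lambda_h(\overline F)$ has an expansion in $\cE$ with constant term
$\Lambda_0(F)$. Then, for every $f$ satisfying {\rm(H2)}, $E_N(f)$ has an
expansion in $\cE$ with constant term $\E f(X_T,Y_T)$.

If $f=f_1$ depends on $x$ only, each coefficient is the limit, along a sequence
$\tau\to0$, of the same coefficient for
$F=\tau^{-1}\theta((t-T)/\tau)f(x)$, for some $\theta\in C_c^\infty(\R)$ with
integral one.
\end{proposition}

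We prove this in Appendix~\ref{app}. There, and in Lemma~\ref{le:liouville}, we
use the following result of Guyon \cite{Guyon}. Consider an SDE in $\R^d$ with
$C_b^\infty$ coefficients and a uniformly elliptic diffusion matrix. Its Euler
scheme with step $T/N$ has a smooth transition density, and for all
multi-indices $\beta,\beta'$, uniformly in $N$ and $0<t\le T$,
\begin{equation}\label{guyon}
|\partial_x^\beta\partial_{x'}^{\beta'}p_N(t,x,x')|
\le Ct^{-(d+|\beta|+|\beta'|)/2}e^{-c|x-x'|^2/t}.
\end{equation}

To compute $\Lambda_h$ we introduce
\[
Q_hU(t,z,y)=\E[U(t+h,Z_1,\oY_1)\mid Z_0=z,\oY_0=y],\qquad
\cD_h=h^{-1}(I-Q_h).
\]
These operators make sense for every small real $h>0$. Summing a telescoping
series gives
\begin{equation}\label{telescope}
\Lambda_h(\cD_hU)=U(0,x_0,y_0).
\end{equation}
We write $U_h=\cO(h^M)$ on a set if $|U_h|\le Ch^M(1+|z|)^C$ there. We call
$U_h$ \emph{moderate} if it is $\cO(h^{-C})$ everywhere, for some $C$. A
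moderate function contributes $O(h^\infty)$ on an event of probability
$O(h^\infty)$, by the Cauchy--Schwarz inequality. When $\alpha=1/2$,
Lemma~\ref{le:basic} therefore gives
\begin{equation}\label{rule}
U_h\text{ moderate and }U_h=\cO(h^M)\text{ on }\{z\ge-h\log^2h\}
\quad\Longrightarrow\quad\Lambda_h(U_h)=O(h^M).
\end{equation}

Finally, for $x\ge0$ let $\cL_x$ be the generator with coefficients frozen at $x$:
\[
\cL_x=\partial_t+b(x)\partial_z+\mu(x)\partial_y+\tfrac{\sigma^2}2x^{2\alpha}\partial_z^2
+\rho\sigma x^{\alpha+1/2}\partial_z\partial_y+\tfrac x2\partial_y^2 .
\]
For $j\ge0$ we define the differential operator
$D_ju(t,x,y)=-\frac1{(j+1)!}(\cL_x^{j+1}u)(t,x,y)$.

\subsubsection{On the Kolmogorov equation}

From now on in this section, $\alpha=1/2$. Each $D_j$ then maps $\sS$ into
itself. Let $(X^x,Y^{x,y})$ be the solution of \eqref{model} started at $(x,y)$,
and put
\[
\cG F(t,x,y)=\int_0^\infty\E F(t+s,X^x_s,Y^{x,y}_s)ds .
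\]
Regularity results of the following kind are proved in \cite{BD} for $\nu>2$,
and in \cite{A05,BCT} for affine drifts. We need general drifts and all $\nu>0$.

\begin{proposition}\label{pr:pde}
If $F\in\sS$, then $u=\cG F$ belongs to $\sS$ and $D_0u=F$.
\end{proposition}

\begin{proof}
The comparison theorem and Gronwall's lemma give
$\E|X_s^x-X_s^{x'}|\le C|x-x'|$. Given $W$, the variable $Y_s^{x,y}$ is Gaussian,
with mean and variance
\[
y+\int_0^s\mu(X^x_r)dr+\frac\rho\sigma\Big(X_s^x-x-\int_0^sb(X^x_r)dr\Big)
\qquad\text{and}\qquad\bar\rho^2\int_0^sX_r^xdr.
\]
For a standard normal $G$, the map $(x,m,v)\mapsto\E F(t,x,m+\sqrt vG)$ has first
derivatives bounded by a polynomial in $x$. Since $X$ has moments of all orders,
H\"older's inequality shows that $u$ is locally H\"older continuous in
$x\in[0,\infty)$, with any exponent less than one. The operator $\cG$ commutes
with $\partial_t$ and $\partial_y$. Hence all derivatives of $u$ in $(t,y)$ are
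continuous and polynomially bounded. On $\{x>0\}$ the generator is elliptic with
smooth coefficients, so $u$ is smooth there and $D_0u=F$.

Write $b(x)=a+xb_1(x)$ and $\mathcal B=b_1+\rho\sigma\partial_y$. The equation
$D_0u=F$ can be rewritten as
\[
(x\partial_x+\nu)\big(\tfrac{\sigma^2}2\partial_xu+\mathcal Bu\big)=H,\qquad
H=-F-\big(\partial_t+\mu\partial_y+\tfrac x2\partial_y^2\big)u+\nu\mathcal Bu+xb_1'u .
\]
Therefore
\begin{equation}\label{boot}
\tfrac{\sigma^2}2\partial_xu=-\mathcal Bu+\int_0^1s^{\nu-1}H(t,sx,y)ds+c(t,y)x^{-\nu}.
\end{equation}
The first two terms on the right are bounded near $x=0$, so the H\"older
continuity of $u$ forces $c=0$. The right side of \eqref{boot} contains no
$x$-derivative of $u$. Thus, if all $(t,y)$-derivatives of $u$ have $m$
continuous and polynomially bounded $x$-derivatives on $\{x\ge0\}$, they have
$m+1$. We conclude by induction.
\end{proof}

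\subsubsection{On one step of the scheme}

Let $u$ be smooth for $z\in\R$, with polynomially bounded derivatives. Repeated
use of It\^o's formula gives
\begin{equation}\label{taylor}
Q_hu(t,z,y)=\sum_{j=0}^n\frac{h^j}{j!}(\cL_{\pi_1(z)}^ju)(t,\pi_0(z),y)+\cO(h^{n+1}).
\end{equation}
The remainder is $h^{n+1}/(n+1)!$ times an average of values of
$\cL_{\pi_1(z)}^{n+1}u$.

We also need functions that are singular at the origin. For $s\ge0$, let $\sS_s$
be the space of functions that are smooth on $\{x>0\}$, vanish for $x\ge x_0/2$,
and whose derivatives of order $m$ in $x$ and of any order in $(t,y)$ are
$O(x^{-s-m})$. In each term of $\cL_x$, the number of $z$-derivatives exceeds
the power of $x$ by at most one. Hence $D_j$ maps $\sS_s$ into $\sS_{s+j+1}$.

\begin{lemma}\label{le:outer}
Let $v\in\sS_s$ and $0<\kappa<1$. On $\{z\ge h^\kappa\}$,
\[
\cD_h\big(v\ind_{\{z\ge h^\kappa/2\}}\big)=\sum_{j<n}h^jD_jv+\cO\big(h^{n-\kappa(s+n+1)}\big).
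\]
\end{lemma}

\begin{proof}
Fix the starting point $z\ge h^\kappa$. The step leaves $[3z/4,3z/2]$ with
probability at most $Ce^{-cz/h}=O(h^\infty)$. We may therefore replace the
function by $u=v\chi(\cdot/z)$, where $\chi$ is smooth, equal to one on
$[3/4,3/2]$ and supported in $[1/2,2]$. Now apply \eqref{taylor}, noting that
$|\cL_z^{n+1}u|\le Cz^{-s-n-1}$.
\end{proof}

Near the origin we use the variable $\xi=z/h$. Put $\bar\xi=\pi_1(\xi)$ and let
$G$ be standard normal. The \emph{boundary chain} is the Markov chain on $\R$
with kernel
\[
P\psi(\xi)=\E\psi(\xi_1),\qquad\xi_1=\pi_0(\xi)+a+\sigma\bar\xi^{1/2}G .
\]
The next lemma requires no regularity of $\psi$.

\begin{lemma}\label{le:inner}
There are linear operators $P_0=P,P_1,P_2,\dots$ with the following properties.
Let $A\in\sA$, let $\psi$ be a polynomially bounded Borel function, and let
$U(t,z,y)=A(t,y)\psi(z/h)$. Then, for $|z|\le1$,
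\[
\Big|Q_hU(t,z,y)-\sum_{i<n}h^iP_i(A\psi)(t,\xi,y)\Big|
\le C(h+|z|)^n\big(\E\psi(\xi_1)^2\big)^{1/2}.
\]
For $i\ge1$, $P_i(A\psi)$ is a finite linear combination of terms
\begin{equation}\label{Pi}
(\partial_{t,y}^\beta A)\ \bar\xi^{m/2}\ \E[G^{m'}\psi(\xi_1)],
\qquad0\le m\le2i-1,\quad m+m'\text{ even}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta=h\bar\xi^{1/2}b_1(h\bar\xi)/\sigma$. Then $Z_1/h$ has the law of
$\pi_0(\xi)+a+\sigma\bar\xi^{1/2}(G+\vartheta)$. Shifting the Gaussian variable
gives $Q_hU=\E[\Gamma(h)\psi(\xi_1)]$, where
\[
\Gamma(h)=e^{\vartheta G-\vartheta^2/2}\,
A\Big(t+h,\ y+h\mu(h\bar\xi)+h\bar\xi^{1/2}\big(\rho(G-\vartheta)+\bar\rho G'\big)\Big)
\]
and $G'$ is another independent standard normal. Expand $\Gamma$ in $h$ with
$\xi$ fixed. As long as $h(1+\bar\xi)\le2$, the $L^2$ norm of $\Gamma^{(n)}(h)$
is at most $C(1+\bar\xi)^n$. This gives the bound on the remainder.

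In $\vartheta$ and in each argument of $A$, the coefficient of $h^i$, $i\ge1$,
is a polynomial in $(\bar\xi^{1/2},G,G')$ of degree at most $2i-1$ in
$\bar\xi^{1/2}$. This property passes to products. Also, $\Gamma$ is unchanged
when $(\bar\xi^{1/2},G,G')$ changes sign. Integrating in $G'$ gives \eqref{Pi}.
\end{proof}

\subsubsection{On the boundary chain}

For $s\in\R$, let $\sP^s$ be the space of polynomially bounded Borel functions
on $\R$ that have an asymptotic expansion
\[
\psi(\xi)\sim\sum_{j\ge0}\xi^{s-j}p_j(\log\xi),\qquad\xi\to+\infty,
\]
where the $p_j$ are polynomials. The operators $P_i$ act term by term on these
expansions. To see this, restrict to $|G|\le\xi^{1/4}$ and expand
$\xi_1^sp(\log\xi_1)$ in powers of $\xi^{-1/2}$. By the parity condition in
\eqref{Pi}, only integer shifts of the exponent survive, and the new polynomials
are linear combinations of $p$ and its derivatives. For $i\ge1$, $P_i$ thus
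raises exponents by at most $i-1$.

The operator $P-I$ lowers exponents by at least one. Its leading part is
$L_0=\frac{\sigma^2}2(\xi\partial_\xi^2+\nu\partial_\xi)$, and
\begin{equation}\label{indicial}
L_0\big(\xi^sp(\log\xi)\big)=\tfrac{\sigma^2}2\,\xi^{s-1}\,
\big[(s+\partial)(s-1+\nu+\partial)p\big](\log\xi),
\end{equation}
where $\partial p=p'$. The operator in brackets maps the space of polynomials
onto itself. So the equation $\psi-P\psi=g$ can always be solved term by term at
the level of expansions, and by Borel's lemma each expansion is that of some
function.

Let $S_0(\xi)=\xi^{1-\nu}/(1-\nu)$ if $\nu\ne1$ and $S_0(\xi)=\log\xi$ if
$\nu=1$. Since $L_0S_0=0$, the same procedure gives a function
$S\in\sP^{1-\nu}$ such that
\[
S-S_0\in\sP^{-\nu}\ \text{ at infinity},\qquad S-PS=O(\xi^{-\infty}).
\]
We first show that $1$ and $S$ describe all the possible behaviors at infinity.

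\begin{lemma}\label{le:liouville}
Let $\psi$ be a polynomially bounded Borel function such that
$\psi-P\psi=O(\xi^{-\infty})$. Then $\psi=c_0+c_1S+O(\xi^{-\infty})$ for some
constants $c_0,c_1$.
\end{lemma}

\begin{proof}
Suppose that $\psi=O(\xi^s)$ at $+\infty$, and let $R$ be a large power of two.
While it stays positive, the boundary chain divided by $R$ is the Euler scheme
with step $1/R$ for $dX=a\,dt+\sigma\sqrt XdW$. Modify the diffusion coefficient
outside $[1/16,16]$ so that \eqref{guyon} applies, and let $\widetilde P$ be the
resulting kernel in the variable $\xi$. Put $n=\lfloor R^{3/4}\rfloor$ and
$\phi=\widetilde P^n(\psi\ind_{[R/16,16R]})$. By \eqref{guyon} at time $n/R$,
\[
\|\phi^{(m)}\|_\infty\le CR^{s-7m/8}.
\]
By Lemma~\ref{le:basic}(ii), the chain started in $[R/4,8R]$ stays in
$[R/16,16R]$ for $n$ steps, except with probability $O(R^{-\infty})$. Hence on
$[R/4,8R]$ we have $\phi=P^n\psi+O(R^{-\infty})=\psi+O(R^{-\infty})$. It follows
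that $P\phi-\phi=O(R^{-\infty})$ on $[R,4R]$. On the same interval, It\^o's
formula gives
\[
|P\phi-\phi-L_0\phi|\le C\big(\|\phi''\|_\infty+R\|\phi'''\|_\infty+R^2\|\phi^{(4)}\|_\infty\big)
\le CR^{s-3/2}.
\]
Integrating the differential equation $L_0\phi=O(R^{s-3/2})$, we find constants
$c_0(R),c_1(R)$ such that
\[
\psi=c_0(R)+c_1(R)S_0+O(R^{s-1/2})\quad\text{on }[R,4R].
\]
Comparing the formulas for $R$ and $2R$ on $[2R,4R]$ gives
\[
c_1(2R)-c_1(R)=O(R^{s-1/2-(1-\nu)}),\qquad c_0(2R)-c_0(R)=O(R^{s-1/2}\log R).
\]
A dyadic sequence with increments $O(R^\gamma\log R)$ equals a constant plus
$O(R^\gamma\log^2R)$, whatever the sign of $\gamma$. Therefore
$\psi=c_0+c_1S_0+O(\xi^{s-1/3})$ for some $c_0,c_1$.

If $s<1-\nu$, then $c_1=0$, because $\psi=O(\xi^s)$. If $s\ge1-\nu$, then
$S-S_0=O(\xi^{s-1/3})$. In both cases $\psi-c_0-c_1S$ is $O(\xi^{s-1/3})$, and
it satisfies the hypothesis of the lemma. We iterate. Once $s<\min(0,1-\nu)$,
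both new constants vanish at each step, and the result follows.
\end{proof}

\begin{proposition}\label{pr:poisson}
Let $i\in\N$ and $g\in\sP^{i-\nu}$. There is $\psi\in\sP^{i+1-\nu}$ such that
$\psi-P\psi=g$ on $\R$. If $g=O(\xi^{-\infty})$, one can take
$\psi=c_1S+O(\xi^{-\infty})$. If $g(\xi)=\xi^-$, then $c_1\ne0$.
\end{proposition}

\begin{proof}
After subtracting a function that solves the equation at the level of
expansions, we may assume $g=O(\xi^{-\infty})$. By Lemma~\ref{le:liouville} it
is enough to find a polynomially bounded solution, since we can then subtract
$c_0$.

\emph{Step 1: reduction to the half-line.} For $\xi\ge0$ put $\hat\xi=\xi$ and
$\tilde g(\xi)=0$. For $\xi<0$ and the first two schemes, put
$\hat\xi=\pi_1(\xi)$ and $\tilde g(\xi)=g(\xi)-g(\hat\xi)$. For $\xi<0$ and full
truncation, let $\hat\xi$ be the first nonnegative term of the sequence
$\xi,\xi+a,\xi+2a,\dots$, and let $\tilde g(\xi)$ be the sum of $g$ over the
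negative terms. Define on $[0,\infty)$
\[
P_+\psi(\xi)=\E\psi(\hat\xi_1),\qquad g_+=g+P\tilde g.
\]
The function $g_+$ is bounded and $O(\xi^{-\infty})$. If $\psi-P_+\psi=g_+$ on
$[0,\infty)$, then the extension $\psi(\xi)=\psi(\hat\xi)+\tilde g(\xi)$ solves
$\psi-P\psi=g$ on $\R$.

From $\xi\in[0,R]$, the chain enters $[a,R+a+\sigma\sqrt R]$ with probability at
least $\Pp(0\le G\le1)$. The following step is a nondegenerate Gaussian one.
Hence, for every $R$,
\begin{equation}\label{minor}
P_+^2(\xi,d\xi')\ge c_R\ind_{[0,R]}(\xi')d\xi',\qquad0\le\xi\le R.
\end{equation}
This gives a minimum principle: \emph{if $\psi\ge P_+\psi$ is polynomially
bounded and its infimum equals its infimum over some bounded interval, then
$\psi=P_+\psi=\inf\psi$ almost everywhere.} Indeed, normalize the infimum to be
zero. Then \eqref{minor} gives $\int_0^R\psi=0$ for all large $R$.

\emph{Step 2: existence for $\nu>1$.} Let $V_0=(1+\xi)^{-\beta}$ with
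$0<\beta<\nu-1$. By \eqref{indicial}, $V_0-P_+V_0\ge c\xi^{-\beta-1}$ for
$\xi\ge R$, if $R$ is large. So $V=\min(V_0,V_0(R))$ satisfies
$V-P_+V\ge\omega:=c\xi^{-\beta-1}\ind_{\{\xi\ge R\}}$ everywhere, and
$\sum_nP_+^n\omega\le1$. By \eqref{minor}, $|g_+|\le C(\omega+P_+^2\omega)$.
Thus $\psi=\sum_nP_+^ng_+$ is a bounded solution.

\emph{Step 3: existence for $\nu\le1$.} Let $\chi=\varepsilon\ind_{[1,2]}$ and
$K\psi=P_+\psi-\chi\int_1^2\psi$. For small $\varepsilon$ we have $K\ge P_+/2$
as kernels. Put $\mathcal K=\sum_{n\ge0}K^n$. Since $\chi=1-K1$, we have
$\mathcal K\chi\le1$. By \eqref{minor}, $\ind_{[0,R]}\le CK^2\chi$, so
$\mathcal K\ind_{[0,R]}$ is bounded for each $R$. By \eqref{indicial}, the
function $V=1-(1+\xi)^{-1}$ satisfies
\[
V-KV\ge V-P_+V\ge c(1+\xi)^{-2}-C\ind_{[0,R]}
\]
for some $R$. Hence $\mathcal K$ maps $(1+\xi)^{-2}$ to a bounded function. For
each bounded $\omega=O(\xi^{-2})$, the function $\mathcal K\omega$ is therefore
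bounded, and $(I-P_+)\mathcal K\omega$ differs from $\omega$ by a multiple of
$\chi$.

It remains to solve the equation with right side $\chi$. The function
$H=S-\mathcal K(I-P_+)S$ satisfies $(I-P_+)H=c'\chi$ for some real $c'$, and it
tends to $+\infty$. The minimum principle excludes $c'=0$. So $\mathcal Kg_+$
plus a suitable multiple of $H$ is a solution.

\emph{Step 4: the case $g=\xi^-$.} Here $g_+\ge0$, and $g_+>0$ on $(0,\infty)$.
Suppose that $c_1=0$, so that $\psi=O(\xi^{-\infty})$. By the minimum principle,
$\inf_{[0,R]}\psi>0$ for every $R$. Let $V=(1+\xi)^{-\nu}$, and choose $R$ such
that $P_+V-V\ge c\xi^{-\nu-1}$ for $\xi\ge R$. For small $\varepsilon$, the
function $\psi_\varepsilon=\psi-\varepsilon V$ is positive on $[0,R]$, is
negative for large $\xi$, and tends to zero. A minimizing sequence therefore
stays in a bounded part of $(R,\infty)$. Along this sequence
$\psi_\varepsilon-\inf\psi_\varepsilon\ge\psi_\varepsilon-P_+\psi_\varepsilon
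\ge\varepsilon c\xi^{-\nu-1}$, which is a contradiction.
\end{proof}

\subsubsection{On the contribution of the boundary layer}

A \emph{boundary source} is a finite sum $g(t,\xi,y)$ of functions
$A(t,y)\xi^m\ind_{\{\xi<0\}}$, with $A\in\sA$ and $m\in\N$. We write
$g^h(t,z,y)=g(t,z/h,y)$. Set $d_j=j$ if $\nu\notin\N$, and $d_j=2j+1$ if
$\nu\in\N$. The next proposition is the central step of the proof.

\begin{proposition}\label{pr:layer}
For every boundary source $g$ there are functions $F_{jl}\in\sS$ such that, for
every $n$,
\[
\Lambda_h(g^h)=-\sum_{j<n}\sum_{l\le d_j}h^{\nu+j}(\log h)^l\,\Lambda_h(\overline{F_{jl}})
+O(h^{n/2-2}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the inner series.} Using Proposition~\ref{pr:poisson}, solve
successively
\begin{equation}\label{hierarchy}
(I-P)\psi_0=g,\qquad(I-P)\psi_i=\sum_{m=1}^iP_m\psi_{i-m},\quad i\ge1,
\end{equation}
where $\psi_i$ is a finite sum of products of an element of $\sA$ and an element
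of $\sP^{i+1-\nu}$. This is possible because $P_m$ raises exponents by at most
$m-1$. Thus
\[
\psi_i\sim\sum_{j\ge0}\xi^{1-\nu+i-j}p_{ij}(\log\xi),
\]
where the $p_{ij}$ are polynomials with coefficients in $\sA$.

We claim that $\deg p_{ij}\le d_j$ for all $i$. By \eqref{indicial} and
\eqref{hierarchy},
\begin{equation}\label{resonance}
(1-\nu+i-j+\partial)(i-j+\partial)\,p_{ij}
\end{equation}
is a linear combination of the $p_{i'j'}$ and their derivatives, with $i'\le i$,
$j'\le j$ and $(i',j')\ne(i,j)$. Give the zero polynomial the degree $-1$. At
$(i,j)$ the degree rises by at most the number of zeros among the two numbers
$1-\nu+i-j$ and $i-j$. Along an increasing chain of indices ending at $(i,j)$,
each of these numbers vanishes at most once for each value $0,\dots,j$ of the
second index. The first never vanishes if $\nu\notin\N$. This proves the claim.

\emph{Step 2: the outer series.} For $x=h\xi$,
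\begin{equation}\label{double}
h^{1+i}\xi^{1-\nu+i-j}p_{ij}(\log\xi)
=h^{\nu+j}x^{1-\nu-j}\sum_{l+m\le d_j}(\log h)^l(\log x)^mA_{ijlm}\,x^i,
\end{equation}
with $A_{ijlm}\in\sA$. Choose $w_{jlm}\in\sS$ with Taylor series
$\sum_iA_{ijlm}x^i$, vanishing for $x\ge x_0/2$. Put
\[
v_{jl}=x^{1-\nu-j}\sum_{m\le d_j-l}(\log x)^mw_{jlm}\in\sS_{\nu+j},\qquad
F_{jl}=\sum_{m\le j}D_mv_{j-m,l}\in\sS_{\nu+j+1},
\]
with $v_{jl}=0$ for $l>d_j$.

\emph{Step 3: gluing.} Fix $n$ and $\kappa\in(0,1)$, and let
$\varepsilon=\min(\kappa,1-\kappa)$. Define
\[
V^{\rm in}=\sum_{i<n}h^{1+i}\psi_i(t,z/h,y),\qquad
V^{\rm out}=\sum_{j<n}\sum_lh^{\nu+j}(\log h)^lv_{jl}(t,z,y).
\]
Let $V_h=V^{\rm in}$ for $z<h^\kappa$ and $V_h=V^{\rm out}$ for $z\ge h^\kappa$.
This function is moderate. On $[h^\kappa/2,2h^\kappa]$, the sum of
\eqref{double} over $i,j<n$ differs from $V^{\rm in}$ by $O(\xi^{-n})$ and from
$V^{\rm out}$ by $O(z^n)$. Hence
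\begin{equation}\label{match}
V^{\rm in}-V^{\rm out}=O(h^{n\varepsilon})\qquad\text{on }[h^\kappa/2,2h^\kappa].
\end{equation}

Let $-h\log^2h\le z\le h^\kappa$. A step from $z$ ends below $2h^\kappa$, except
with probability $O(h^\infty)$. By \eqref{match},
$\cD_hV_h=\cD_hV^{\rm in}+O(h^{n\varepsilon-1})$. Apply Lemma~\ref{le:inner} to
$\psi_i$ at order $n-i$. For $\xi\ge0$ we have $\xi_1^-\le\sigma^2G^2/4$, so the
last factor in that lemma is $O((1+\xi)^{1+i})$. The resulting error in
$\cD_hV^{\rm in}$ is at most
\[
Ch^i(h+z)^{n-i}(1+\xi)^{1+i}=C(h+z)^n(1+\xi)\le Ch^{n\kappa-1}.
\]
For $\xi<0$ the error is $O(h^n|\log h|^C)$. By \eqref{hierarchy} we obtain
\begin{equation}\label{in}
\cD_hV_h=g^h+O(h^{n\varepsilon-2}),\qquad-h\log^2h\le z\le h^\kappa .
\end{equation}
Let $z\ge h^\kappa$. A step from $z$ ends above $h^\kappa/2$, except with
probability $O(h^\infty)$. Use \eqref{match}, and apply Lemma~\ref{le:outer} to
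$v_{jl}$ at order $n-j$. This gives
\begin{equation}\label{out}
\cD_hV_h=\sum_{j<n}\sum_lh^{\nu+j}(\log h)^lF_{jl}+\cO(h^{n\varepsilon-2}),
\qquad z\ge h^\kappa .
\end{equation}

\emph{Step 4: the functions $F_{jl}$ vanish to infinite order at $x=0$.} Both
\eqref{in} and \eqref{out} hold at $z=h^\kappa$, where $g^h=0$. They hold for
every small real $h$. Take an integer $m\ge2$, $\kappa=1/m$ and $h=x^m$. Then,
for every $n$,
\[
\sum_{j<n}\sum_lx^{m(\nu+j)}(m\log x)^lF_{jl}(t,x,y)=O(x^{n-2m}),\qquad x\to0.
\]
Suppose that $F_{jl}=O(x^\infty)$ for $j<J$. Take $n$ large, divide by
$x^{m(\nu+J)}$, and use $F_{jl}=O(x^{-\nu-j-1})$ for $j>J$. We find
\[
\sum_{l\le d_J}m^l(\log x)^lF_{Jl}(t,x,y)=O(x^{m-\nu-J-3}).
\]
Use this for $d_J+1$ consecutive large values of $m$ and invert the Vandermonde
matrix. It follows that $F_{Jl}=O(x^\infty)$. By induction this holds for all
$J$. Each derivative of $F_{jl}$ is bounded by a power of $1/x$, so Landau's
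interpolation inequality on the strips $[x,2x]$ shows that each derivative is
also $O(x^\infty)$. In particular $F_{jl}\in\sS$.

\emph{Step 5.} Take $\kappa=1/2$. By Step 4, $\overline{F_{jl}}=O(h^\infty)$ for
$|z|\le\sqrt h$. So \eqref{in} and \eqref{out} combine into
\[
\cD_hV_h=g^h+\sum_{j<n}\sum_lh^{\nu+j}(\log h)^l\,\overline{F_{jl}}+\cO(h^{n/2-2}),
\qquad z\ge-h\log^2h.
\]
Since $V_h(0,x_0,y_0)=0$, the result follows from \eqref{telescope} and
\eqref{rule}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $F\in\sS$ and $u=\cG F$. By Proposition~\ref{pr:pde} and Borel's lemma, we
may extend $u$ smoothly to $z<0$, with polynomially bounded derivatives. For
$z\ge0$, \eqref{taylor} gives $\cD_hu=\sum_{j<n}h^jD_ju+\cO(h^n)$.

On $\{z\le0\}$ the maps $\pi_0,\pi_1$ are linear. So the terms of \eqref{taylor}
and the functions $\overline{D_ju}$ are smooth there. We expand them at $z=0$
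and substitute $z=h\xi$. This produces boundary sources $g_0,g_1,\dots$ such
that
\begin{equation}\label{defect}
\cD_hu=\sum_{j<n}h^j\,\overline{D_ju}-\sum_{i<n}h^ig_i^h+\cO(h^{n-1}),
\qquad z\ge-h\log^2h .
\end{equation}
No negative power of $h$ appears, because $u(t,z,y)-u(t,\pi_0(z),y)$ vanishes at
$z=0$. The same difference gives the first source,
\begin{equation}\label{g0}
g_0(t,\xi,y)=(\pi_0(\xi)-\xi)\,\partial_xu(t,0,y).
\end{equation}
In particular $g_0=0$ for the full truncation scheme.

Apply $\Lambda_h$ to \eqref{defect}, and use \eqref{telescope}, \eqref{rule} and
Proposition~\ref{pr:layer}. Recall that $D_0u=F$ and
$u(0,x_0,y_0)=\Lambda_0(F)$. We obtain functions $H_j=-D_ju$ and $H_{jl}$ in
$\sS$ such that
\begin{equation}\label{renewal}
\Lambda_h(\overline F)\sim\Lambda_0(F)+\sum_{j\ge1}h^j\Lambda_h(\overline{H_j})
+\sum_{j\ge0}\sum_{l\le d_j}h^{\nu_*+j}(\log h)^l\Lambda_h(\overline{H_{jl}}).
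\end{equation}
As before, this means that truncation at the exponent $M$ leaves an error
$o(h^M)$. Here we used that $\Lambda_h(\overline H)=O(1)$ for every $H\in\sS$.

Formula \eqref{renewal} holds for every element of $\sS$, so we can substitute
it into its own right side. Each substitution raises the exponent by at least
$\min(1,\nu_*)$. After finitely many substitutions, all the terms that still
contain $\Lambda_h$ are $o(h^M)$. The other terms are constants times products
of integer powers of $h$ and of factors $h^{\nu_*+j}(\log h)^l$ with $l\le d_j$.
These products belong to $\cE_\nu$. So $\Lambda_h(\overline F)$ has an expansion
in $\cE_\nu$ with constant term $\Lambda_0(F)$.

It remains to exclude $h^{\nu_*}\log h$ when $\nu$ is an integer. Its
coefficient is $-\Lambda_0(D_0v_{01})$, where $v_{01}$ is built from $g_0$, or
from $g_1$ for full truncation. By \eqref{resonance}, $p_{i0}$ has degree at
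most zero for $i<\nu-1$. Hence $v_{01}=x^{1-\nu}w_{010}$ belongs to $\sS$, and
It\^o's formula gives $\Lambda_0(D_0v_{01})=v_{01}(0,x_0,y_0)=0$. We conclude by
applying Proposition~\ref{pr:reduce} to the scale
$\cE_\nu\setminus\{h^{\nu_*}\log h\}$. \qed

\subsection{Proof of Proposition~\ref{pr:sharp}}

We first make Proposition~\ref{pr:layer} explicit for $g=A(t)\xi^-$. By
Proposition~\ref{pr:poisson}, $\psi_0=c_1AS+O(\xi^{-\infty})$ with $c_1\ne0$.
Since $b$ is constant and nothing depends on $y$, we have $P_1=\partial_tP$.
Hence $(I-P)\psi_1=c_1A'S+O(\xi^{-\infty})$.

The first two terms of $P-I$ are $\xi\partial_\xi^2+\nu\partial_\xi$ and
$\frac12(\xi^2\partial_\xi^4+2\nu\xi\partial_\xi^3+\nu^2\partial_\xi^2)$. Thus
\[
(P-I)\xi^s=s(s-1+\nu)\xi^{s-1}
+\tfrac12s(s-1)\big[(s-2+\nu)^2-(s-2)\big]\xi^{s-2}+O(\xi^{s-3}).
\]
The values $s=1-\nu$ and $s=-\nu$ give
$S=S_0+\frac{2+\nu}2\xi^{-\nu}+O(\xi^{-\nu-1})$. Moreover
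\[
(P-I)\frac{\xi^{2-\nu}}{(1-\nu)(2-\nu)}=S_0+\frac\nu2\xi^{-\nu}+O(\xi^{-\nu-1}),
\qquad L_0(S_0\log\xi)=\xi^{-\nu}.
\]
Since $\frac{2+\nu}2-\frac\nu2=1$, the first logarithmic term of $\psi_1$ is
$-c_1A'S_0\log\xi$. There is none in $\psi_0$. As $\log\xi=\log x-\log h$, near
$x=0$ we have
\[
v_{00}=c_1AS_0+x^{2-\nu}w,\qquad v_{11}=c_1A'S_0+x^{2-\nu}\tilde w,
\]
with $w,\tilde w$ smooth. Also $F_{00}=D_0v_{00}$ and $F_{11}=D_0v_{11}$.

The density of $X_t$ is $x^{\nu-1}\mathsf p(t,x)$, where
\[
\mathsf p(t,x)=t^{-\nu}e^{-(x+x_0)/t}\sum_{n\ge0}\frac{(xx_0/t^2)^n}{n!\,\Gamma(n+\nu)}.
\]
This function solves $\partial_t\mathsf p=L_0\mathsf p$, and it vanishes to
infinite order at $t=0$ for $x\le x_0/2$. We have
$x^{\nu-1}L_0v=\partial_x(x^\nu\partial_xv)$. Integration by parts therefore
gives, for $v=v_{00}$ or $v_{11}$,
\[
\Lambda_0(D_0v)=\int_0^\infty\mathsf p(t,0)\lim_{x\to0}x^\nu\partial_xv(t,x)\,dt .
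\]
Put $\lambda_0=-c_1/\Gamma(\nu)\neq0$. The coefficients of $h^\nu$ and
$h^{1+\nu}\log h$ in $\Lambda_h(g^h)$ are then
\begin{equation}\label{coef}
\lambda_0\int Aq\,dt\qquad\text{and}\qquad\lambda_0\int A'q\,dt.
\end{equation}
Taking $A\ge0$ shows that $\lambda_0>0$.

Now let $F=\zeta(t)x$. Then $u=\cG F$ is affine in $x$, with slope
$\int_t^\infty\zeta$. By \eqref{g0}, $g_0=2\xi^-\int_t^\infty\zeta$ for the
symmetrized scheme, and $g_0$ is half of this for the absorbed scheme. For full
truncation, $\E Z_1=z+\nu h$ for all $z$, and \eqref{defect} gives
$g_1=\zeta\xi^-$. Since $\nu\notin\N$, no other term in the iteration of
\eqref{renewal} contributes to $h^{\nu_*}$ or $h^{1+\nu_*}\log h$. We insert
these sources in \eqref{coef} and let $\zeta$ concentrate at $T$, as in
Proposition~\ref{pr:reduce}. \qed

\section{The case $1/2<\alpha<1$}\label{sec:big}

\subsection{Preliminary results}

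We use three estimates of Bossy and Diop \cite[Lemmas 4.1, 4.5 and 4.6]{BD},
with the time horizon $3T$. Let $\tau_h$ be the first time at which the
continuous-time version of the symmetrized scheme goes below $ah/2$. For every
$p>0$, uniformly in $t\le3T$,
\[
\E(X^x_t)^{-p}\le C(1+x^{-p}),\qquad\Pp(\tau_h\le3T)=O(h^\infty),\qquad
\E\,\oX_{t\wedge\tau_h}^{\,-p}\le C .
\]
The three schemes coincide as long as $Z$ is positive. Markov's inequality and a
union bound therefore give, for each scheme and each $\kappa>0$,
\begin{equation}\label{away}
\Pp\Big(\min_{t_k\le3T}Z_k<h^\kappa\Big)=O(h^\infty).
\end{equation}
Let $\sT\supset\sS$ be the space of functions that are smooth on $\{x>0\}$, each
derivative being bounded by a constant times a power of $x+1/x$. It is stable
under the operators $D_j$.

\begin{lemma}\label{le:pdebig}
If $F\in\sT$, then $u=\cG F$ belongs to $\sT$ and $D_0u=F$.
\end{lemma}

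\begin{proof}
By the positive and negative moments of $X$, the $(t,y)$-derivatives of $u$ are
continuous and bounded by powers of $x+1/x$. By interior regularity, $u$ is
smooth on $\{x>0\}$ and $D_0u=F$. Dividing by $\sigma^2x^{2\alpha}/2$, we write
the equation as
$\partial_x(\partial_xu+\mathcal Bu)=\mathcal Cu+\widetilde F$. Here
$\widetilde F\in\sT$, and $\mathcal B,\mathcal C$ are differential operators in
$(t,y)$ whose coefficients depend on $x$ only and satisfy the bounds that define
$\sT$. Both the $x$-derivative of $\partial_xu+\mathcal Bu$ and its average over
$[x,2x]$ are bounded by powers of $x+1/x$. Hence so is $\partial_xu$. The same
applies to the $(t,y)$-derivatives of $u$. The higher derivatives in $x$ are
then bounded by differentiating the equation.
\end{proof}

\subsection{Proof of Theorem~\ref{th:big}}

Let $F\in\sS$. Define $u_0=\cG F$ and $u_j=-\cG\sum_{m=1}^jD_mu_{j-m}$, which
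belong to $\sT$. Put $U_h=\ind_{\{z\ge h^\kappa/2\}}\sum_{j<n}h^ju_j$. A step
from $z\ge h^\kappa$ leaves $[3z/4,3z/2]$ with probability at most
$C\exp(-cz^{2-2\alpha}/h)$. The proof of Lemma~\ref{le:outer} then gives
$\cD_hU_h=F+\cO(h^{n-\kappa C_n})$ on $\{z\ge h^\kappa\}$, where $C_n$ does not
depend on $\kappa$. Choose $\kappa<\min(1,1/C_n)$. By \eqref{telescope} and
\eqref{away},
\[
\Lambda_h(\overline F)=\sum_{j<n}h^ju_j(0,x_0,y_0)+O(h^{n-1}).
\]
Proposition~\ref{pr:reduce} completes the proof. \qed

\appendix
\section{Proof of Proposition~\ref{pr:reduce}}\label{app}

Fix an integer $r\ge1$. Choose $\theta\in C_c^\infty(-1,1)$ with integral one
and with vanishing moments of orders $1,\dots,r-1$, and let
$\theta_\tau=\tau^{-1}\theta(\cdot/\tau)$. Let $f_1^\tau$ be the convolution of
$f_1$ with $\theta_\tau$ in $y$, and let $f_2^\tau$ be the convolution of $f_2$
with $\theta_\tau$ in both variables. For small $\tau$ put
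\[
f^\tau=f_1^\tau+f_2^\tau,\qquad F_\tau(t,x,y)=\theta_\tau(t-T)f^\tau(x,y)\in\sS .
\]

\emph{Step 1: the smoothing error.} We show that, uniformly for $h\le\tau^2$,
\begin{equation}\label{smooth}
|E_N(f)-E_N(f^\tau)|+|E_N(f^\tau)-\Lambda_h(\overline{F_\tau})|\le C\tau^{r/2}.
\end{equation}
Put $\delta=\sqrt\tau$ and $n=\lfloor\delta/(2h)\rfloor$. The exceptional event
of Lemma~\ref{le:basic}(ii) contributes $O(\tau^\infty)$ to each expectation
below. Note that mollifying a density changes it in $L^1$ by at most $C\tau^r$
times the $L^1$ norm of its derivatives of order $r$.

Given $W$, the variable $\oY_N$ is Gaussian with variance
$\bar\rho^2h\sum_{k<N}\oX_k$. Since $x_0>0$, this variance is at least $c\delta$
outside the exceptional event. Hence
$|E_N(f_1-f_1^\tau)|\le C(\tau/\sqrt\delta)^r\le C\tau^{r/2}$.

Choose compact intervals $I,J\subset(0,\infty)$ such that the interior of $J$
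contains $I$, and the interior of $I$ contains $x_0$ and the $x$-support of
$f_2$. Modify the coefficients of \eqref{model} for $x\notin J$ so that
\eqref{guyon} applies in dimension two. Let $\widetilde P_h$ be the kernel of
the modified Euler scheme. Outside the exceptional event,
$(f_2-f_2^\tau)(\oX_N,\oY_N)$ vanishes unless $Z_{N-n}\in I$, and in that case
the scheme stays in $J$ during the last $n$ steps. By \eqref{guyon},
\[
|E_N(f_2-f_2^\tau)|\le\|\widetilde P_h^n(f_2-f_2^\tau)\|_\infty+O(\tau^\infty)
\le C(\tau/\sqrt\delta)^r .
\]

We turn to the average in time. Let $\varphi(z,y)$ be the expectation of
$f^\tau(\oX_{N-n},\oY_{N-n})$ for the scheme started at $(z,y)$. It is bounded
by $C(1+|z|)^p$. For $|t_k-T|\le\tau$ we have $t_{k-N+n}\in[\delta/4,\delta]$.
The Markov property and Lemma~\ref{le:basic}(ii) give
\[
\E f^\tau(\oX_k,\oY_k)=\Phi_k+O(\tau^\infty),\qquad
\Phi_k=\widetilde P_h^{\,k-N+n}(\varphi\ind_{J\times\R})(x_0,y_0).
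\]
By Taylor's formula,
$\|(\widetilde P_h-I)\phi\|_{C^m}\le Ch\|\phi\|_{C^{m+2}}$. Together with
\eqref{guyon}, this bounds the $r$-th differences of $(\Phi_k)$ by
$C(h/\delta)^r$. By Newton's formula, $\Phi_k$ is within
$C(\tau/\delta)^r=C\tau^{r/2}$ of a polynomial of degree less than $r$ in
$(t_k-T)/\tau$. The coefficients of this polynomial are bounded, because
$\Phi_k$ is. By the Poisson summation formula,
\[
h\sum_k\theta_\tau(t_k-T)\Big(\frac{t_k-T}\tau\Big)^j=\ind_{\{j=0\}}+O\big((h/\tau)^\infty\big),
\qquad0\le j<r .
\]
This proves \eqref{smooth}.

\emph{Step 2: uniformity in the test function.} Fix $M$. Let $e_1,\dots,e_L$ be
the elements of $\cE$ with exponents $\gamma_i\le M$. Choose $\eta>0$ such that
all the other exponents exceed $M+2\eta$. Consider the Fr\'echet space of the
$F\in\sS$ for which all the norms
$\|F\|_m=\max_{|\beta|\le m}\sup|\partial^\beta F|/(1+x)^p$ are finite. The maps
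$F\mapsto\Lambda_h(\overline F)$ are continuous on it. By the Banach--Steinhaus
theorem, the coefficients $c_i(F)$ are continuous too, one after the other. A
further application gives $m$ and $C$ such that
\[
\Big|\Lambda_h(\overline F)-\sum_ic_i(F)e_i(h)\Big|\le Ch^{M+2\eta}\|F\|_m .
\]
We have $\|F_\tau\|_m\le C\tau^{-m-1}$. Put $\kappa=\min(1/3,\eta/(m+1))$, and
then choose $r$ with $\kappa r/2\ge M+\eta$. Let $c_i^N=c_i(F_\tau)$ for
$\tau=N^{-\kappa}$. By \eqref{smooth},
\begin{equation}\label{window}
E_{N'}(f)=\sum_ic_i^Ne_i(T/N')+O(N^{-M-\eta}),\qquad\text{uniformly for }N'\ge N.
\end{equation}

\emph{Step 3: convergence of the coefficients.} Subtract the formulas
\eqref{window} for $N$ and $2N$, at the points $N'=2^jN$, $j=1,\dots,L$. The $L$
sequences $j\mapsto2^{-j\gamma}j^l$ that correspond to $e_1,\dots,e_L$ form a
basis of solutions of a linear recurrence of order $L$. So they are linearly
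independent on $\{1,\dots,L\}$. Solving the linear system gives
\[
|c_i^{2N}-c_i^N|\le CN^{\gamma_i-M-\eta}(\log N)^L .
\]Along the powers of two, $c_i^N$ therefore converges to a limit $c_i(f)$, at the
same rate. Inserting this in \eqref{window} for $N\le N'<2N$ gives
$E_{N'}(f)=\sum_ic_i(f)e_i(T/N')+o(N'^{-M})$. The coefficients of such an
expansion are unique, so they do not depend on $M$. This proves the existence of
the expansion, and the last assertion of the proposition.

\emph{Step 4: the constant term.} It equals $\lim_NE_N(f)$, and it is a limit of
$\Lambda_0(F_\tau)$. If $f_1$ and $f_2$ are continuous, it is therefore
$\E f(X_T,Y_T)$. In general we apply this to $f^\tau$, and \eqref{smooth} gives
$|\lim_NE_N(f)-\E f^\tau(X_T,Y_T)|\le C\tau^{r/2}$. Given $W$, the variable
$Y_T$ is a nondegenerate Gaussian. The law of $X_T$ has a density on
$(0,\infty)$, by local ellipticity. So Lebesgue's differentiation theorem gives
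$f^\tau(X_T,Y_T)\to f(X_T,Y_T)$ almost surely, and dominated convergence
completes the proof. \qed

\end{document}
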